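# Four points suffice for linear rigidity and for the Urysohn property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melleray, Petrov and Vershik characterized linearly rigid metric spaces by a condition on extremal Lipschitz functions on all finite subsets. We strengthen their theorem in three ways. First, subsets of four points suffice, and the criterion reduces to one explicit identity. Second, in a linearly rigid space every 1-Lipschitz function, extremal or not, is a limit of distance functions modulo constants, unless an obvious arithmetic obstruction prevents it. Third, a space that is not linearly rigid generates continuum many pairwise non-isometric Banach spaces. As applications we describe all almost universal spaces and characterize the Urysohn space by its extension property over four-point sets. The number four is optimal.

## 1. Introduction

Throughout, $(X,d)$ is a nonempty metric space, not necessarily complete or separable, and $d_x=d(x,\cdot)$. Scalars are real. Let $V_0$ be the space of finitely supported measures on $X$ of total mass zero, with the Kantorovich–Rubinstein norm
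$$\|\mu\|=\sup\{\langle f,\mu\rangle : f \text{ is 1-Lipschitz}\}.$$
By Kantorovich duality, this is the optimal transportation cost. The completion of $V_0$ is the Lipschitz-free space $\mathcal F(X)$.

A seminorm $N$ on $V_0$ is *compatible* if $N(\delta_x-\delta_y)=d(x,y)$ for all $x,y$. Every compatible seminorm satisfies $N\le\|\cdot\|$. One example is the *double-point norm*
$$\|\mu\|_{dp}=\tfrac12\sup_{x,y}|\langle d_x-d_y,\mu\rangle|.$$

A Banach space is *generated by $X$* if it is the closed linear span of an isometric copy of $X$ containing $0$. These spaces are the completions of $(V_0/\ker N,N)$ for compatible $N$.

The space $X$ is *linearly rigid* if $\|\cdot\|$ is its only compatible norm. It is then also the only compatible seminorm, because the average of $\|\cdot\|$ and a compatible seminorm is a compatible norm.

Let $H$ be the pointwise closure in $\mathbb R^X$ of
$$\{d_x+s : x\in X,\ s\in\mathbb R\}.$$
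Modulo constants, this is the horofunction compactification of $X$. Call a function on a subset of $X$ *representable* if it is the restriction of a member of $H$. On a finite set this means "additively $\varepsilon$-representable for every $\varepsilon>0$" in the terminology of [MPV].

A 1-Lipschitz function on a finite set is *extremal* if it is an extreme point of the polytope of 1-Lipschitz functions modulo constants.

### Previously known results

Holmes [H] proved that the Urysohn space $\mathbb U$ is linearly rigid. The general criterion is the main theorem of Melleray, Petrov and Vershik.

**Theorem** ([MPV, Theorem 2]). *For a complete metric space $X$, the following are equivalent.*

1. *$X$ is linearly rigid.*
2. *$\|\cdot\|_{dp}=\|\cdot\|$ on all of $V_0$.*
3. *Every extremal function on every finite subset of $X$ is representable.*
4. *The convex hull of the distance functions is weak\* dense in the unit ball of the space of Lipschitz functions modulo constants.*

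The same paper shows that a linearly rigid space with at least three points is unbounded. It calls $X$ *almost universal* if $H$ contains every 1-Lipschitz function, and asks for a description of all such spaces [MPV, Question 3].

Zatitskiy [Z1, Z2] later proved that the Hausdorff–Kuratowski and Kantorovich–Rubinstein norms differ on every compact space with at least five points. For intersections of balls, a reduction from any finite number to four is due to Lindenstrauss [L] in Banach spaces and to Miesch and Pavón [MP] in complete metric spaces. To my knowledge, the theorem above has remained the best general criterion for linear rigidity.

### New results

A *walk* is a finite sequence $z_0,\dots,z_n$ in $X$. Its length is $\sum_i d(z_{i-1},z_i)$, and it is *closed* if $z_n=z_0$. Let $G_0$ be the subgroup of $\mathbb R$ generated by the lengths of closed walks, and let $G$ be its closure. Since $2d(a,b)\in G_0$ for all $a,b$, we have $G\ne\mathbb R$ exactly when all distances are integer multiples of one positive number.

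**Theorem A.** *For every metric space $X$, the following are equivalent.*

**(a)** *$X$ is linearly rigid.*

**(b)** *$\|\zeta\|_{dp}=\|\zeta\|$ for all measures of the form $\zeta=\delta_a-2\delta_b+2\delta_c-\delta_e$.*

**(c)** *For all $a,b,c,e\in X$,*
$$\sup_{x\in X}\big[d(x,a)-2d(x,b)+2d(x,c)-d(x,e)\big]
=d(b,c)+\min\{d(a,b)+d(c,e),\ d(a,e)+d(b,c)\}.$$

**(d)** *Every extremal function on a subset of at most four points is representable.*

**(e)** *$H$ is exactly the set of 1-Lipschitz functions $f$ on $X$ such that*
$$f(a)-f(b)\in d(a,b)+G\qquad\text{for all }a,b. \tag{1}$$

**(f)** *Any two Banach spaces generated by $X$ are isometric.*

**(g)** *Every Banach space generated by $X$ is isometric to the Lipschitz-free space of some metric space.*

The points in (b) and (c) need not be distinct. Conditions (b)–(d) replace conditions 2 and 3 of [MPV] by four-point tests. Condition (e) strengthens 3 and 4: it determines the closure of the distance functions, with no extremality assumption and no convex hull. In (f) and (g), the isometries need not respect the copies of $X$.

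Theorem A answers Question 3 of [MPV].

**Corollary B.** *A metric space with at least two points is almost universal if and only if it satisfies (c) and its distances are not all integer multiples of one positive number.*

Conditions (f) and (g) come from the following stronger statement.

**Theorem C.** *Suppose $X$ is not linearly rigid, and let $\varepsilon>0$. There are continuum many compatible norms $N$ with*
$$(1+\varepsilon)^{-1}\|\cdot\|\le N\le\|\cdot\|$$
*whose completions are pairwise non-isometric and are not isometric to any Lipschitz-free space.*

A function $f$ on $S\subset X$ is a *Katětov function* if
$$|f(a)-f(b)|\le d(a,b)\le f(a)+f(b)\qquad(a,b\in S).$$
It is *approximately realized* if for every $\varepsilon>0$ there is $x\in X$ with $|d_x-f|<\varepsilon$ on $S$. No additive constant is allowed here.

The classical criterion says that a Polish metric space is isometric to $\mathbb U$ if and only if every Katětov function on every finite subset is approximately realized; see [U] and [MPV, §3.1]. This criterion also reduces to four points.

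**Theorem D.** *A Polish metric space is isometric to $\mathbb U$ if and only if every Katětov function on a subset of at most four points is approximately realized.*

*In particular, suppose a Polish metric space contains an isometric copy of every metric space with at most five points, and every isometry between its subsets of at most four points extends to a global isometry. Then it is isometric to $\mathbb U$.*

Section 7 shows that three points do not suffice, either in Theorem A(d) or in the criterion of Theorem D.

## 2. Preliminaries

Members of $H$ are 1-Lipschitz, and $H$ is invariant under adding constants. By Tychonoff's theorem, $\{h\in H:h(o)=0\}$ is compact for each $o\in X$. Hence
$$p(\mu):=\sup_x\langle d_x,\mu\rangle=\max_{h\in H}\langle h,\mu\rangle\le\|\mu\|,
\qquad \|\mu\|_{dp}=\tfrac12\big(p(\mu)+p(-\mu)\big). \tag{2}$$
A function on $X$ belongs to $H$ if and only if all its restrictions to finite sets are representable.

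We use two elementary facts about extremal functions, both also used in [MPV].

**(E1)** If $\mu$ is supported in a finite set $S$, then $\|\mu\|=\langle f,\mu\rangle$ for some extremal $f$ on $S$. Indeed, 1-Lipschitz functions extend from $S$ to $X$, and a linear functional on a polytope attains its maximum at a vertex.

**(E2)** Call $\{a,b\}$ *tight* for $f$ if $|f(a)-f(b)|=d(a,b)$. If $f$ is extremal on $S$, its tight pairs form a connected graph on $S$. Otherwise, for a component $C$ and small $\eta>0$, both functions $f\pm\eta\mathbf 1_C$ would be 1-Lipschitz.

**Lemma 1.** *Let $S\subset X$ be finite and let $x\in X$. Suppose the restriction of $-d_x$ to $S\cup\{x\}$ is representable. Then for every $\varepsilon>0$ there is $y\in X$ with*
$$d(x,z)+d(z,y)<d(x,y)+\varepsilon\qquad(z\in S). \tag{3}$$
*Moreover, $N(\mu)\ge\langle d_x,\mu\rangle$ for every compatible seminorm $N$ and every $\mu\in V_0$ supported in $S$.*

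*Proof.* Choose $y\in X$ and $t\in\mathbb R$ with $|d_x+d_y-t|<\varepsilon/2$ on $S\cup\{x\}$. Evaluation at $x$ gives $t<d(x,y)+\varepsilon/2$, and (3) follows.

By Hahn–Banach, there is a linear functional $\varphi$ on $V_0$ with $|\varphi|\le N$ and $\varphi(\delta_y-\delta_x)=d(x,y)$. The function $g(z)=\varphi(\delta_z-\delta_x)$ is 1-Lipschitz, with $g(x)=0$ and $g(y)=d(x,y)$. For $z\in S$,
$$d(x,z)-\varepsilon<d(x,y)-d(y,z)\le g(z)\le d(x,z).$$
Therefore
$$N(\mu)\ge\varphi(\mu)=\langle g,\mu\rangle\ge\langle d_x,\mu\rangle-\varepsilon\sum_z|\mu(\{z\})|.$$
Let $\varepsilon\to0$. ∎

**Proof of (a)⇒(b)⇒(c) and (d)⇒(c).** The first implication holds because the double-point norm is compatible.

Consider a transport plan from $2\delta_b+\delta_e$ to $\delta_a+2\delta_c$. If it sends mass $t\in[0,1]$ from $e$ to $a$, its cost is
$$d(b,c)+(1-t)\big(d(a,b)+d(c,e)\big)+t\big(d(a,e)+d(b,c)\big).$$
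Thus the right side of (c) is $\|\zeta\|$, and (c) says that $p(\zeta)=\|\zeta\|$. This follows from (b) by (2), and from (d) by (E1) and (2). ∎

## 3. From four points to all finite sets

In this section we assume (c). The main step is to show that $H$ is closed under taking the maximum of two members that agree at some point.

**Lemma 2.** *For all $g\in H$ and $a,c\in X$, the function*
$$\ell=\max\{g(a)-d_a,\ g(c)-d_c\}$$
*belongs to $H$.*

*Proof.* We first show that for every $g\in H$ and $e\in X$ there is $h\in H$ with
$$h\le g,\qquad h(a)=g(a),\qquad h(c)=g(c),\qquad h(e)=\ell(e). \tag{4}$$

Suppose first that $g=d_b+s$. The assertion is symmetric in $a$ and $c$, so we may assume $\ell(e)=g(c)-d(c,e)$. This means
$$d(a,b)+d(c,e)\le d(a,e)+d(b,c).$$
By (c) and (2), some $h\in H$ satisfies
$$[h(a)-h(b)]+[h(c)-h(b)]+[h(c)-h(e)]=d(a,b)+d(b,c)+d(c,e).$$
Each bracket is at most the corresponding distance, so each equals it. Add a constant to arrange $h(b)=s$. The three equalities in (4) follow, and $h\le s+d_b=g$ because $h$ is 1-Lipschitz.

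A general $g\in H$ is the pointwise limit of a net $g_i=d_{b_i}+s_i$. Choose $h_i$ satisfying (4) for $g_i$. Since $h_i(a)=g_i(a)$ converges, compactness gives a subnet converging to some $h\in H$. All conditions in (4) pass to the limit.

Now let $S$ be finite. Apply (4) successively to the points $e\in S$, each time replacing $g$ by the function just obtained. The values at $a$ and $c$ never change. Hence $\ell$ never changes, and all the functions obtained are at least $\ell$, since they are 1-Lipschitz. They also decrease, so equality with $\ell$ at a point persists once it is achieved. The last function equals $\ell$ on $S$. Since $S$ was arbitrary, $\ell\in H$. ∎

**Lemma 3.** *We have $H=-H$. If $g,h\in H$ agree at some point, then $\max\{g,h\}\in H$.*

*Proof.* Lemma 2 with $c=a$ and $g=d_a$ gives $-d_a\in H$. Adding constants and taking closures gives $-H\subset H$, and hence equality.

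For the second assertion, we may assume $g(b)=h(b)=0$. Since $-g\in H$, the function $g$ is a pointwise limit of functions $d(b,a)-d_a$. Similarly, $h$ is a pointwise limit of functions $d(b,c)-d_c$. Lemma 2, applied to $d_b$, gives
$$\max\{d(b,a)-d_a,\ d(b,c)-d_c\}\in H\qquad\text{for all }a,c.$$
Pass to the limit. ∎

**Lemma 4 (gluing).** *Let $f$ be 1-Lipschitz on a finite set $S\subset X$. Suppose the pairs on which $f$ is representable form a connected graph on $S$. Then $f$ is representable.*

*Proof.* For nonempty $A\subset S$, define a function on $X$ by
$$f_A=\max_{z\in A}\,(f(z)-d_z).$$
It agrees with $f$ on $A$. By Lemma 2, $f_A\in H$ when $A$ is a singleton or an edge of the graph.

Suppose $f_A\in H$ and $A\ne S$. Choose an edge $\{a,c\}$ with $a\in A$ and $c\notin A$. The functions $f_A$ and $f_{\{a,c\}}$ agree at $a$, so their maximum $f_{A\cup\{c\}}$ lies in $H$ by Lemma 3. By induction, $f_S\in H$. ∎

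**Proof of (c)⇒(a).** A function is representable on each of its tight pairs: if $f(a)-f(c)=d(a,c)$, use $f(c)+d_c$. By (E2) and Lemma 4, every extremal function on a finite set is therefore representable. Then (E1) gives
$$p(\mu)=\|\mu\|\qquad(\mu\in V_0). \tag{5}$$
Since $H=-H$, Lemma 1 applies to every $x$ and $S$. Thus every compatible seminorm satisfies $N\ge p=\|\cdot\|$. ∎

## 4. The representable functions

Every walk from $a$ to $b$ has length congruent to $d(a,b)$ modulo $G_0$. To see this, close the walk and use $2d(a,b)\in G_0$. Changing the sign of any term in the length does not affect this congruence. In particular, each $d_x+s$ satisfies (1). Since $G$ is closed, every member of $H$ satisfies (1), in any metric space.

**Proof of (e)⇒(d).** Let $f$ be extremal on a finite set $S$. By (E2), $f(a)-f(b)$ is a signed sum of the steps of a walk from $a$ to $b$. Thus $f$ satisfies (1) on $S$.

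Consider the 1-Lipschitz extension $\tilde f=\min_{z\in S}(f(z)+d_z)$. For $w,w'\in X$ and suitable $z,z'\in S$,
$$\tilde f(w)-\tilde f(w')=d(w,z)+f(z)-f(z')-d(z',w')\equiv d(w,w')\pmod G.$$
Hence $\tilde f\in H$ by (e). ∎

To prove (c)⇒(e), we need unboundedness. In view of Section 3 this is [MPV, Theorem 3]. We include a short proof along similar lines.

**Lemma 5.** *If (c) holds and $X$ has at least three points, then $X$ is unbounded.*

*Proof.* Suppose $D=\operatorname{diam}X<\infty$. Apply (3) to $S=\{a,a'\}$, add the two inequalities, and let $\varepsilon\to0$. This gives
$$d(x,a)+d(x,a')+d(a,a')\le2\sup_y d(x,y)\le2D$$
for all $x,a,a'$. The left side is at least $2d(a,a')$, so $\sup_y d(x,y)=D$ for every $x$. Combining the same inequality with $d(x,b)+d(x,b')\ge d(b,b')$ and (5), we obtain
$$\min\{d(a,b),d(a',b)\}\le\|\delta_a+\delta_{a'}-\delta_b-\delta_{b'}\|\le2D-d(a,a')-d(b,b'). \tag{6}$$

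Take three points with mutual distances at least $r>0$, and call one of them $a$. Choose $a'$ with $d(a,a')>D-r/4$. One of the other two points, say $b$, satisfies $d(a',b)\ge r/2$. Choose $b'$ with $d(b,b')>D-r/4$. Then (6) gives $r/2<r/2$, a contradiction. ∎

**Proof of (c)⇒(e).** Put
$$T(a,b)=\{h(a)-h(b):h\in H\}.$$
This set is compact, contains $\pm d(a,b)$, and satisfies $T(b,a)=-T(a,b)$. By Lemma 4, it suffices to prove
$$T(a,b)=\big(d(a,b)+G\big)\cap[-d(a,b),d(a,b)]. \tag{7}$$
We already have the inclusion $\subset$. If $X$ has at most two points, the right side is $\{\pm d(a,b)\}$ and we are done. By Lemma 5, we may therefore assume that $X$ is unbounded.

Lemma 4, applied to the values $s+t,\ t,\ 0$ at points $u,v,w$, gives an addition rule:
$$s\in T(u,v),\quad t\in T(v,w),\quad |s+t|\le d(u,w)\quad\Longrightarrow\quad s+t\in T(u,w). \tag{8}$$
The hypotheses make these values consistent even if some of the points coincide.

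Let $a=z_0,\dots,z_n$ be a walk, and let $s_k$ be the length of its first $k$ steps. If $y\in X$ and $R=d(a,y)\ge s_n$, then
$$R-s_k\in T(z_k,y)\qquad(0\le k\le n). \tag{9}$$
This is clear for $k=0$. The induction step follows from (8), because $-d(z_k,z_{k-1})\in T(z_k,z_{k-1})$ and
$$0\le R-s_k\le d(a,y)-d(a,z_k)\le d(z_k,y).$$

The differences of lengths of closed walks based at $a$ form a group. This group is $G_0$, since the length $L$ of a closed walk based at any $z$ equals $(2d(a,z)+L)-2d(a,z)$. Consequently, every $t\in d(a,b)+G_0$ can be written as $t=L'-L$, where $L$ is the length of a closed walk at $a$ and $L'$ is the length of a walk from $a$ to $b$.

Choose $y$ with $R=d(a,y)\ge\max\{L,L'\}$. By (9),
$$R-L\in T(a,y),\qquad L'-R\in T(y,b).$$
If $|t|\le d(a,b)$, then (8) gives $t\in T(a,b)$.

This proves (7) when $G_0$ is closed. Otherwise $G_0$ is dense in $\mathbb R$, and (7) follows because $T(a,b)$ is closed. ∎

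Thus (a)–(e) are equivalent.

**Proof of Corollary B.** If (c) holds and $G=\mathbb R$, then (e) says that $X$ is almost universal. Conversely, an almost universal space satisfies (d), and hence (c). For $a\ne b$, condition (1) then forces $[-d(a,b),d(a,b)]\subset d(a,b)+G$. Hence $G=\mathbb R$. ∎

## 5. Banach spaces generated by a non-rigid space

A point $v$ of a closed bounded convex set $B$ is *strongly exposed* if there is a continuous linear functional $\lambda$ with $\lambda(v)=\sup_B\lambda$ such that $v_n\in B$ and $\lambda(v_n)\to\lambda(v)$ imply $v_n\to v$. If $B$ is the closed convex hull of a closed set $A$, every strongly exposed point lies in $A$, because $\sup_A\lambda=\sup_B\lambda$.

Let $\overline X$ be the completion of $X$. In $\mathcal F(X)=\mathcal F(\overline X)$, consider the set of *molecules*
$$M=\Big\{m_{xy}=\frac{\delta_x-\delta_y}{d(x,y)}:\ x,y\in\overline X,\ x\ne y\Big\}.$$
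If $X$ has at least two points, the closed convex hull of $M$ is the unit ball. The next lemma is standard; see [W] for background on molecules.

**Lemma 6.** *For every metric space, $M$ is closed and meets each finite-dimensional subspace in a finite set. In particular, a finite-dimensional subspace of a Lipschitz-free space contains only finitely many strongly exposed points of the unit ball of the whole space.*

*Proof.* The molecules in a finite-dimensional subspace are spanned by finitely many of them. They are therefore supported in one finite set, so there are finitely many.

To prove closedness, test $m_{xy}-m_{uv}$ against $\max\{r-d_x,0\}$, where $r=\min\{d(x,y),d(x,u)\}$. This gives
$$\|m_{xy}-m_{uv}\|\ge\min\{1,\ d(x,u)/d(x,y)\}.$$
The same estimate holds with $d(y,v)$ in place of $d(x,u)$. So whenever $\|m_{xy}-m_{uv}\|<1$,
$$\max\{d(x,u),d(y,v)\}\le d(x,y)\,\|m_{xy}-m_{uv}\|. \tag{10}$$

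Given a Cauchy sequence $m_{x_ny_n}$, fix a term within $1/4$ of all later terms. By (10), the later distances $d(x_n,y_n)$ are bounded above and bounded away from zero. Applying (10) again shows that $(x_n)$ and $(y_n)$ are Cauchy. Their limits are distinct, so the sequence converges to a molecule. ∎

**Proof of Theorem C.** The idea is to add two small elliptic arcs to the unit ball and recover their angular length from the resulting Banach space.

*Construction.* Let $N_0\ne\|\cdot\|$ be a compatible norm, extended by continuity to a seminorm on $\mathcal F(X)$. Necessarily $\dim V_0\ge2$. By scaling, choose $\mu\in V_0$ with
$$N_0(\mu)<1<\|\mu\|<1+\varepsilon.$$
Choose $\varphi\in\mathcal F(X)^*$ with $\varphi(\mu)=1$ and $\|\varphi\|<1$. Then choose $0\ne\nu\in V_0\cap\ker\varphi$, and $\psi\in\mathcal F(X)^*$ with $\psi(\mu)=0$ and $\psi(\nu)=1$. Set
$$v_t=(\cos t)\mu+(\sin t)\nu,\qquad \lambda_t=(\cos t)\varphi+(\sin t)\psi.$$
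Then $\lambda_t(v_s)=\cos(s-t)$. Fix $\theta_0\in(0,\pi/2)$ so small that
$$N_0(v_t)<1,\qquad\|v_t\|<1+\varepsilon,\qquad\|\lambda_t\|<1\qquad(|t|\le\theta_0).$$

For $0<\theta\le\theta_0$, let
$$A_\theta=\{\pm v_t:|t|\le\theta\},\qquad B_\theta=\overline{\operatorname{conv}}(M\cup A_\theta).$$
The norm $N_\theta$ with unit ball $B_\theta$ satisfies
$$\max\{N_0,\ (1+\varepsilon)^{-1}\|\cdot\|\}\le N_\theta\le\|\cdot\|.$$
It is therefore compatible, and the completion of $(V_0,N_\theta)$ is $E_\theta=(\mathcal F(X),N_\theta)$.

*Strongly exposed points.* Fix $|t|\le\theta$ and $\eta>0$. On $M$ we have $\lambda_t\le\|\lambda_t\|<1$. On the compact set $A_\theta$, the functional $\lambda_t$ attains its maximum $1$ only at $v_t$. Hence $1-\lambda_t$ is bounded away from zero on the points of $M\cup A_\theta$ at distance at least $\eta$ from $v_t$. Since this set is bounded, there is a constant $K$ such that
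$$\|w-v_t\|\le\eta+K(1-\lambda_t(w))\qquad(w\in M\cup A_\theta).$$
By convexity and continuity, this inequality holds on $B_\theta$. As $\eta$ was arbitrary, $v_t$ is strongly exposed. By symmetry, so is $-v_t$.

The set $M\cup A_\theta$ is closed. Thus the set $\Sigma_\theta$ of strongly exposed points of $B_\theta$ satisfies
$$A_\theta\subset\Sigma_\theta\subset A_\theta\cup M.$$
By Lemma 6, $W=\operatorname{span}\{\mu,\nu\}$ is the unique two-dimensional subspace containing infinitely many points of $\Sigma_\theta$. Indeed, any other two-dimensional subspace contains at most two points of $A_\theta$.

*Non-isometry.* By the Mazur–Ulam theorem, isometric real Banach spaces are linearly isometric. The existence of $W$ and Lemma 6 show that $E_\theta$ is not isometric to a Lipschitz-free space.

Suppose $U:E_\theta\to E_{\theta'}$ is a surjective linear isometry. It maps $W$ onto $W$, and $\Sigma_\theta\cap W$ onto $\Sigma_{\theta'}\cap W$. The non-isolated points of these two sets form $A_\theta$ and $A_{\theta'}$, respectively. Hence $U(A_\theta)=A_{\theta'}$.

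Give $W$ the Euclidean norm $|\cdot|$ in which $\mu,\nu$ are orthonormal. The quadratic form $|Uw|^2-|w|^2$ vanishes on an arc of the unit circle, so it vanishes identically. Thus $U|_W$ is orthogonal. Comparing the lengths of $A_\theta$ and $A_{\theta'}$ gives $\theta=\theta'$. ∎

If $X$ is linearly rigid, every Banach space generated by $X$ is isometric to $\mathcal F(X)$, so (f) and (g) hold. If it is not, Theorem C shows that both fail. This completes the proof of Theorem A.

## 6. The Urysohn space

Theorem A represents functions up to an additive constant. To remove the constant we use intersections of balls. Write $B(z,r)$ for the open ball, and consider the following property.

**$(P_n)$** If $z_1,\dots,z_n\in X$ and $r_1,\dots,r_n>0$ satisfy $d(z_i,z_j)<r_i+r_j$ for all $i,j$, then $\bigcap_i B(z_i,r_i)\ne\varnothing$.

Repetitions are allowed, so $(P_n)$ also applies to fewer than $n$ balls. The next lemma is an open-ball form of the theorem of Miesch and Pavón [MP, Theorem 1.2(i)]. Its proof is a short version of their alternating construction.

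**Lemma 7.** *Property $(P_4)$ implies $(P_n)$ for all $n$.*

*Proof.* Assume $(P_n)$ with $n\ge4$. Let $B(z_i,r_i)$, $0\le i\le n$, satisfy the pairwise inequalities. Choose $\varepsilon>0$ so that the radii $r_i'=r_i-\varepsilon$ are positive and still satisfy them. Put
$$A_1=\bigcap_{i=1}^2B(z_i,r_i'),\qquad A_2=\bigcap_{i=3}^nB(z_i,r_i'),$$
$$Z=\{w\in A_1:\operatorname{dist}(w,A_2)<\varepsilon\}\cup\{w\in A_2:\operatorname{dist}(w,A_1)<\varepsilon\}.$$
By $(P_n)$, the set $Z$ is nonempty. Also $Z\subset\bigcap_{i=1}^nB(z_i,r_i)$. It suffices to show that $m=\operatorname{dist}(z_0,Z)$ is less than $r_0$.

Suppose $m\ge r_0$, and choose $w\in Z$ with $d(z_0,w)<m+\varepsilon$. Say $w\in A_j$ and $\operatorname{dist}(w,A_k)<\varepsilon$, where $\{j,k\}=\{1,2\}$.

Consider $B(w,\varepsilon)$, $B(z_0,m)$, and the at most $n-2$ balls $B(z_i,r_i')$ defining $A_k$. They satisfy the pairwise inequalities, because
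$$d(w,z_i)<\varepsilon+r_i',\qquad d(z_0,z_i)<r_0'+r_i'<m+r_i',\qquad d(z_0,w)<m+\varepsilon.$$
By $(P_n)$ they have a common point $w'$. Then $w'\in Z$ and $d(z_0,w')<m$, a contradiction. ∎

**Proof of Theorem D.** Necessity is part of the classical criterion. Assume that all Katětov functions on at most four points are approximately realized.

*Step 1: $X$ is almost universal.* A 1-Lipschitz function on a finite set becomes Katětov after adding a large constant, so Theorem A(d) holds. The hypothesis for one-point sets shows that the distances are dense in $[0,\infty)$. Thus $X$ is unbounded and $G=\mathbb R$. By Theorem A(e), every 1-Lipschitz function belongs to $H$.

*Step 2: $(P_n)$ holds for all $n$.* Given four balls as in $(P_4)$, choose $\varepsilon>0$ so that the radii $r_i-\varepsilon$ are positive and still satisfy the pairwise inequalities. The function
$$k=\min_i\,(r_i-\varepsilon+d_{z_i})$$
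is Katětov, and $k(z_i)\le r_i-\varepsilon$. A point realizing $k$ on the four centres with error less than $\varepsilon$ lies in all four balls. Now apply Lemma 7.

*Step 3: realization on any finite set.* Let $f$ be Katětov on a finite set $S$, and let $\varepsilon>0$. Choose $w$ with $d(w,z)>f(z)$ for all $z\in S$, and put $f(w)=0$. The extended function is 1-Lipschitz. By Step 1, there are $y\in X$ and $R\in\mathbb R$ with
$$|d(y,z)-f(z)-R|<\varepsilon\qquad(z\in S\cup\{w\}).$$
Evaluation at $w$ gives $R+\varepsilon>0$.

The balls $B(y,R+\varepsilon)$ and $B(z,f(z)+\varepsilon)$, $z\in S$, satisfy the pairwise inequalities. By Step 2 they have a common point $x$. For $z\in S$,
$$f(z)-2\varepsilon<d(y,z)-d(y,x)\le d(x,z)<f(z)+\varepsilon.$$
Thus $f$ is approximately realized on $S$. The classical criterion shows that $X$ is isometric to $\mathbb U$.

For the last assertion, let $f$ be Katětov on a set $S$ of at most four points. If $f(z)=0$ for some $z\in S$, then $z$ realizes $f$. Otherwise $f$ defines a one-point metric extension of $S$ with at most five points. Embed this extension in $X$, and move the copy of $S$ back to $S$ by a global isometry. The image of the extra point realizes $f$. ∎

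## 7. Three points do not suffice

**Proposition 8.** *There is a Polish metric space with the following properties.*

1. *Every Katětov function on at most three points is realized exactly.*
2. *All compatible seminorms agree on measures supported on at most three points.*
3. *The space is not linearly rigid, and hence is not isometric to $\mathbb U$.*

*Proof.* Let $X$ consist of the measurable subsets of $\mathbb R$ of finite Lebesgue measure, modulo null sets, with $d(A,B)=|A\triangle B|$. Through indicator functions it is a closed subset of $L_1(\mathbb R)$, so it is Polish.

(1) Let $A_1,A_2,A_3\in X$, with repetitions allowed, and let $f_1,f_2,f_3$ be the values of a Katětov function. Taking symmetric differences with a fixed member of $X$ is a surjective isometry. Apply this with the set of points lying in at least two of the $A_i$. We may then assume that the $A_i$ are disjoint.

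Put
$$m_i=|A_i|,\qquad u_i=f_i-m_i,\qquad u=\max_i u_i.$$
For $i\ne j$, the Katětov inequalities give $u_i+u_j\ge0$ and $u_j-u_i\le2m_i$. Hence
$$t_i=\tfrac12(u-u_i)\in[0,m_i]\quad(i=1,2,3),\qquad t_0=\tfrac12(u_1+u_2+u_3-u)\ge0.$$
Let $E$ meet each $A_i$ in measure $t_i$, and meet the complement of their union in measure $t_0$. Then $|E|=u$, and
$$d(E,A_i)=u+m_i-2t_i=f_i.$$

(2) Up to sign, a measure in $V_0$ supported on at most three points has the form
$$\mu=\alpha(\delta_a-\delta_b)+\gamma(\delta_c-\delta_b),\qquad\alpha,\gamma\ge0.$$
Its norm is $\langle d_b,\mu\rangle$. By (1), every 1-Lipschitz function on $\{a,b,c\}$ is representable, including $-d_b$. Lemma 1 gives $N(\mu)=\|\mu\|$ for every compatible $N$.

(3) The seminorm
$$N\Big(\sum_i c_i\delta_{A_i}\Big)=\Big\|\sum_i c_i\mathbf 1_{A_i}\Big\|_{L_1}$$
is compatible. If $A,B\in X$ are disjoint and have positive measure, it vanishes on the nonzero measure $\delta_{A\cup B}-\delta_A-\delta_B+\delta_\varnothing$. So $X$ is not linearly rigid. ∎
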